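\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}

\title[Lyapunov and stability exponents: an elementary proof]
{An elementary proof that Lyapunov and stability exponents of isotropic random matrices coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of N.~K.~Reddy. For products of i.i.d.\ real or complex isotropic random matrices, the Lyapunov and stability exponents exist and coincide, and the finite ones are distinct unless the factors are scalar multiples of unitary matrices. Rouch\'e's theorem shows that, on a logarithmic scale, the moduli of the eigenvalues of a single isotropic matrix are close to its singular values, whether or not these are separated. For a product of $n$ factors, both stay within $O(\log n)$ of an ordinary random walk, and the strong law of large numbers gives the limits. No result from the theory of random matrix products is assumed.
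\end{abstract}

\maketitle

\section{Definitions and introduction}

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$, let $M_1,M_2,\ldots$ be i.i.d.\ random elements of $GL_d(\K)$, and put $P_n=M_1M_2\cdots M_n$. For a $d\times d$ matrix $A$, write $\|A\|=\sigma_1(A)\ge\dots\ge\sigma_d(A)$ for its singular values. Write $\lambda_1(A),\dots,\lambda_d(A)$ for its complex eigenvalues, listed with multiplicity so that $|\lambda_1(A)|\ge\dots\ge|\lambda_d(A)|$. The limits
\[
\lim_{n\to\infty}\frac1n\log\sigma_k(P_n)
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\log|\lambda_k(P_n)|,
\]
when they exist in $[-\infty,\infty)$, are the $k$-th \emph{Lyapunov exponent} and the $k$-th \emph{stability exponent}.

The two fields are treated together. When $\K=\mathbb{R}$, ``unitary'' means ``orthogonal''. A \emph{Haar matrix} is a uniformly distributed element of $U(d)$ or $O(d)$, as the case may be.

\begin{definition}
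A random matrix $M$ is \emph{isotropic} if its law is unchanged when it is multiplied, on either side, by a fixed unitary matrix. It is \emph{right isotropic} if this holds for multiplication on the right.
\end{definition}

Goldhirsch, Sulem and Orszag \cite{GSO} conjectured that the two kinds of exponents agree. This was confirmed for Ginibre matrices in \cite{ABK,Ipsen}, and for $2\times2$ isotropic matrices in \cite{ABK}. Reddy \cite[Theorem 7]{Reddy} proved it for isotropic matrices of every order, assuming only $\E\log^+\|M_1\|<\infty$. That theorem is the subject of this paper. For laws that need not be isotropic, equality is known under irreducibility and exponential moment conditions \cite{Guivarch,BQ,Reddy2}. Aoun and Sert \cite{AS} proved it whenever $\log\max(\|M_1\|,\|M_1^{-1}\|)$ has a finite second moment; see also \cite{Peneau} for strongly irreducible products under weak moment conditions. The proofs of these more general results are considerably longer than Reddy's.

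The proof in \cite{Reddy} takes the existence and the distinctness of the Lyapunov exponents from the general theory in \cite{BL}, namely from the Furstenberg--Kesten theorem and the criterion of strong irreducibility and contraction. Distinctness is used to isolate a leading term in each coefficient of the characteristic polynomial, and the Weyl--Horn inequalities then give the eigenvalues. The leading terms are controlled by a recursion for the singular value decompositions of the $P_n$ and by the Jacobian of the QR decomposition of a Ginibre matrix.

We need none of these ingredients. Rather than estimate coefficients, we count the eigenvalues outside a circle. If the radius is far from every singular value, this count equals the number of singular values exceeding the radius. The argument concerns one matrix at a time and requires no gap between singular values. Equality of the exponents therefore does not depend on their distinctness, and repeated or infinite exponents need no separate treatment. The tools are the Cauchy--Binet formula, Rouch\'e's theorem, the first Borel--Cantelli lemma and the strong law of large numbers.

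Several ideas are borrowed. The random walk of Section~\ref{walk} is due to Cohen and Newman \cite{CN} and Newman \cite{Newman}. The expansion of the characteristic polynomial in minors of a Haar matrix, and the use of Borel--Cantelli on those minors, come from \cite[Section 3]{Reddy}. The exchange of neighbouring vectors in Lemma~\ref{distinct} appears in \cite[Section 4]{Reddy}. Strict inequality is obtained there by an induction, which we replace by an evaluation at one matrix. Counting zeros by means of a dominant monomial is the classical method of Pellet; see \cite{AGS,NST} for its relation to Newton polygons and eigenvalue bounds. A related comparison of spectral radius and norm, which does require a gap, is \cite[Lemma 14.14]{BQ}.

Section~\ref{walk} sets up the random walk and compares the coordinates of its drift. Section~\ref{main} completes the proof of the theorem. Sections~\ref{fluc} and~\ref{real} note that the results of \cite{Reddy} on fluctuations and on real eigenvalues follow at once.

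\section{Products of isotropic random matrices}\label{walk}

For $J\subseteq\{1,\dots,d\}$, let $[A]_J$ be the principal minor of $A$ with rows and columns in $J$. We set $[A]_\emptyset=1$ and abbreviate $[A]_{\{1,\dots,k\}}$ to $[A]_k$.

For invertible $A$, let $L_k(A)$ be the distance from the $k$-th row of $A$ to the span of the rows above it. This is a continuous function on $GL_d(\K)$. The Gram--Schmidt process gives $A=TQ$, where $Q$ is unitary and $T$ is lower triangular with diagonal entries $L_1(A),\dots,L_d(A)$. These entries are the eigenvalues of $T$, and $TT^*=AA^*$. Hence
\begin{equation}\label{basic}
\sigma_d(A)\le L_k(A)\le\|A\|,
\qquad
L_1(A)^2\cdots L_k(A)^2=[AA^*]_k .
\end{equation}
Diagonals of lower triangular matrices multiply, so $AB=T(QB)$ gives $L_k(AB)=L_k(A)L_k(QB)$ for every invertible $B$.

Suppose now that $M_1$ is isotropic. Let $Q_n$ be the unitary factor of $P_n$, with $Q_0=I$, and put $N_n=Q_{n-1}M_n$. The last identity yields
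\begin{equation}\label{sum}
\log L_k(P_n)=\sum_{j=1}^n\log L_k(N_j).
\end{equation}
Given $M_1,\dots,M_{n-1}$, the matrix $Q_{n-1}$ is fixed, so the conditional law of $N_n$ is the law of $M_1$. Thus $N_1,N_2,\ldots$ are i.i.d.\ copies of $M_1$.

If $\E\log^+\|M_1\|<\infty$, the summands in \eqref{sum} have integrable positive part by \eqref{basic}. The strong law of large numbers, which allows the mean $-\infty$, gives
\begin{equation}\label{slln}
\frac1n\log L_k(P_n)\longrightarrow\gamma_k:=\E\log L_k(M_1)\in[-\infty,\infty)
\qquad\text{almost surely.}
\end{equation}

\begin{lemma}\label{distinct}
Let $M_1$ be invertible and isotropic, with $\E\log^+\|M_1\|<\infty$. Then $\gamma_1\ge\dots\ge\gamma_d$. If $\gamma_k=\gamma_{k+1}>-\infty$ for some $k$, then $M_1$ is almost surely a scalar multiple of a unitary matrix.
\end{lemma}

\begin{proof}
Let $L'(A)$ be the distance from row $k+1$ of $A$ to the span of the first $k-1$ rows. Then $L'\ge L_{k+1}$. Exchanging rows $k$ and $k+1$ preserves the law of $M_1$, so $\gamma_k=\E\log L'(M_1)\ge\gamma_{k+1}$.

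If the two means are equal and finite, then $L'(M_1)=L_{k+1}(M_1)$ almost surely. By continuity, $L'=L_{k+1}$ on the support $S\subseteq GL_d(\K)$ of the law of $M_1$. Take any $A\in S$, and put $a=\sigma_1(A)$ and $b=\sigma_d(A)$. By isotropy, $S$ contains a diagonal matrix with $a,b$ in positions $k,k+1$. Hence $S$ also contains the matrix obtained from this one by rotating those two rows into
\[
(ae_k+be_{k+1})/\sqrt2
\qquad\text{and}\qquad
(-ae_k+be_{k+1})/\sqrt2,
\]
where $e_1,\dots,e_d$ is the standard basis. Both rows are orthogonal to the first $k-1$ rows, so $L'=L_{k+1}$ forces them to be orthogonal to each other. Therefore $a=b$, and $A/a$ is unitary.
\end{proof}

\section{Comparison of eigenvalues and singular values}\label{main}

Here is the theorem, with $\gamma_k$ as in \eqref{slln} and $e^{-\infty}=0$. The exception in the second assertion is necessary, since in that case all singular values of $P_n$ are equal. In \cite{Reddy} it is made in the abstract and at the start of the proof.

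\begin{theorem}[Reddy]\label{theorem}
Let $M_1,M_2,\ldots$ be i.i.d.\ isotropic random elements of $GL_d(\K)$ with $\E\log^+\|M_1\|<\infty$. Then, almost surely,
\[
\lim_{n\to\infty}\sigma_k(P_n)^{1/n}
=\lim_{n\to\infty}|\lambda_k(P_n)|^{1/n}
=e^{\gamma_k},
\qquad 1\le k\le d .
\]
The non-zero limits are distinct, unless $M_1$ is almost surely a scalar multiple of a unitary matrix. If $\E\log|\det M_1|$ is finite, then none of the limits is zero.
\end{theorem}

\begin{proof}
Let $H$ be a Haar matrix independent of $P_n$. By isotropy of $M_1$, the matrices $P_n$ and $HP_n$ have the same law. Apply Lemma~\ref{compare} below conditionally on $P_n$. It shows that the inequalities \eqref{close} fail for $B=P_n$ with probability $O(n^{-2})$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{logn}
\begin{aligned}
\log\sigma_k(P_n)&=\log L_k(P_n)+O(\log n),\\
\log|\lambda_k(P_n)|&=\log L_k(P_n)+O(\log n).
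\end{aligned}
\end{equation}
The limits now follow from \eqref{slln}, and their distinctness from Lemma~\ref{distinct}. Finally, \eqref{basic} gives $\gamma_1+\dots+\gamma_d=\E\log|\det M_1|$. If this sum is finite, then so is each $\gamma_k$.
\end{proof}

It remains to prove the comparison just used, which involves neither products nor moments.

\begin{lemma}\label{compare}
Let $A\in GL_d(\K)$ be fixed, let $H$ be a Haar matrix, and let $n\ge2$. With probability at least $1-2C_d\,n^{-2}$, where $C_d$ depends only on $d$, the matrix $B=HA$ satisfies
\begin{equation}\label{close}
\left|\log\frac{L_k(B)}{\sigma_k(B)}\right|\le 2d\log n,
\qquad
\left|\log\frac{|\lambda_k(B)|}{\sigma_k(B)}\right|\le 6d^2\log n
\qquad(1\le k\le d).
\end{equation}
\end{lemma}

\begin{proof}
Fix a singular value decomposition $A=U_0DV$ with $D=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$, where $\sigma_i=\sigma_i(A)=\sigma_i(B)$. Then $B=UDV$, and both $U=HU_0$ and $W=VU$ are Haar matrices. Put $\delta=n^{-2d}$. By Lemma~\ref{minor} below with $t=n^{-2}$, the event
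\[
|[U]_k|\ge\delta\quad\text{and}\quad|[W]_k|\ge\delta
\qquad\text{for all }0\le k\le d
\]
has probability at least $1-2C_d\,n^{-2}$. We show that it implies \eqref{close}.

\smallskip
\emph{The first inequality.} Let $u_J$ be the minor of $U$ with rows $1,\dots,k$ and columns $J$. By \eqref{basic} and the Cauchy--Binet formula,
\[
L_1(B)^2\cdots L_k(B)^2=[UD^2U^*]_k=\sum_{|J|=k}|u_J|^2\prod_{i\in J}\sigma_i^2 .
\]
The weights $|u_J|^2$ add up to $[UU^*]_k=1$. The largest product belongs to $J=\{1,\dots,k\}$, whose weight is at least $\delta^2$. So $\prod_{i\le k}(L_i(B)/\sigma_i)$ lies in $[\delta,1]$ for every $k$. Dividing consecutive products gives $\delta\le L_k(B)/\sigma_k\le1/\delta$.

\smallskip
\emph{The second inequality.} Since $VBV^{-1}=WD$,
\begin{equation}\label{char}
\det(zI-B)=\sum_{J\subseteq\{1,\dots,d\}}(-1)^{|J|}\,[W]_J\,z^{d-|J|}\prod_{i\in J}\sigma_i .
\end{equation}
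Put $R=2^d/\delta$. Call a radius $r>0$ \emph{good} if $|\log r-\log\sigma_i|>\log R$ for all $i$. Fix a good $r$, let $m$ be the number of $\sigma_i$ exceeding $r$, and put $p=r^d\prod_{i\le m}(\sigma_i/r)$.

On the circle $|z|=r$, the term of \eqref{char} indexed by $J$ has modulus
\[
|[W]_J|\;r^d\prod_{i\in J}(\sigma_i/r).
\]
For $J=\{1,\dots,m\}$ this is at least $\delta p$. For any other $J$, the product is obtained from $\prod_{i\le m}(\sigma_i/r)$ by removing factors larger than $R$ or inserting factors smaller than $1/R$. Also $|[W]_J|\le1$, because $W$ is unitary. So the moduli of the other terms add up to less than $2^dp/R=\delta p$.

Thus a multiple of $z^{d-m}$ dominates the rest of \eqref{char} on the circle. By Rouch\'e's theorem, $B$ has $d-m$ eigenvalues inside the circle and $m$ outside it. For good $r$ we therefore have
\[
|\lambda_k(B)|>r\iff k\le m\iff\sigma_k>r ,
\]
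and no good radius lies strictly between $|\lambda_k(B)|$ and $\sigma_k$. In other words, the open interval between $\log|\lambda_k(B)|$ and $\log\sigma_k$ is covered by the $d$ intervals $[\log\sigma_i-\log R,\ \log\sigma_i+\log R]$. Its length is at most $2d\log R$, and $R\le n^{3d}$.
\end{proof}

\begin{lemma}\label{minor}
Let $W$ be a Haar matrix and let $0<t\le\frac12$. With probability at least $1-C_d\,t$, where $C_d$ depends only on $d$, we have $|[W]_k|\ge t^d$ for all $1\le k\le d$.
\end{lemma}

\begin{proof}
Fix $k$ and identify $\K^k$ with the span of $e_1,\dots,e_k$. Let $w_j$ be the $j$-th row of $W$, and let $y_j$ be its orthogonal projection onto $\K^k$. Then $|[W]_k|=h_1\cdots h_k$, where $h_j$ is the distance from $y_j$ to the span of $y_1,\dots,y_{j-1}$.

Fix $j\le k$ and condition on $w_1,\dots,w_{j-1}$. Choose a unit vector $v\in\K^k$ orthogonal to $y_1,\dots,y_{j-1}$. Then $h_j\ge|\langle y_j,v\rangle|=|\langle w_j,v\rangle|$. The row $w_j$ is uniform on the unit sphere of $\{w_1,\dots,w_{j-1}\}^\perp$, and this subspace contains $v$. So $\operatorname{Re}\langle w_j,v\rangle$ is distributed as one coordinate of a uniform unit vector in $\mathbb{R}^q$, for some $1\le q\le2d$. Such a coordinate is $\pm1$ if $q=1$. Otherwise its density is proportional to $(1-x^2)^{(q-3)/2}$, which is bounded on $[-\frac12,\frac12]$.

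Hence $\mathbb{P}(h_j<t)\le c_d\,t$, with $c_d$ depending only on $d$. A union bound over the pairs $j\le k\le d$ proves the lemma with $C_d=d^2c_d$.
\end{proof}

This completes the proof of Theorem~\ref{theorem}.

\begin{remark}
As noted in \cite{Reddy}, right isotropy is enough. To deduce this here, let $H_0,H_1,\ldots$ be Haar matrices, independent of each other and of the $M_n$. Given all the $H_n$, the matrices $M_nH_n^*$ are i.i.d.\ copies of $M_1$, so they are independent of the $H_n$. Hence the matrices $H_{n-1}M_nH_n^*$ are i.i.d.\ copies of the isotropic matrix $H_0M_1$. The product of the first $n$ of them is $H_0P_nH_n^*$, which has the singular values of $P_n$. So the theorem holds for these singular values, with $\gamma_k=\E\log L_k(H_0M_1)$. Moreover, $P_n$ has the law of $P_nH_0$, which is unitarily similar to $H_0P_n$. The second inequality of \eqref{close} and the Borel--Cantelli lemma then give the same limits for the eigenvalues.
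\end{remark}

\section{Fluctuations around the exponents}\label{fluc}

The error in \eqref{logn} is $o(\sqrt n)$, so the Gaussian limit found in \cite[Section 4]{Reddy} needs no further estimate.

\begin{theorem}
In the setting of Theorem~\ref{theorem}, suppose that $\log\sigma_1(M_1)$ and $\log\sigma_d(M_1)$ have finite second moments. Then the vectors
\[
\left(\frac{\log\sigma_k(P_n)-n\gamma_k}{\sqrt n}\right)_{k=1}^d
\qquad\text{and}\qquad
\left(\frac{\log|\lambda_k(P_n)|-n\gamma_k}{\sqrt n}\right)_{k=1}^d
\]
converge in law to the centred Gaussian vector with the covariance of $(\log L_k(M_1))_{k=1}^d$.
\end{theorem}

\begin{proof}
By \eqref{basic}, the i.i.d.\ vectors $(\log L_k(N_j))_{k=1}^d$ are square integrable. Apply the multivariate central limit theorem to \eqref{sum}, and use \eqref{logn}.
\end{proof}

\section{Eventually every eigenvalue is real}\label{real}

The last consequence is obtained as in \cite[Section 5]{Reddy}.

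\begin{theorem}
In the setting of Theorem~\ref{theorem}, let $\K=\mathbb{R}$ and let $\E\log|\det M_1|$ be finite. Suppose that, with positive probability, $M_1$ is not a scalar multiple of an orthogonal matrix. Then, almost surely, $P_n$ has only real eigenvalues for all large $n$. In particular, the probability that $P_n$ has real spectrum tends to one.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem}, the numbers $|\lambda_k(P_n)|^{1/n}$ converge almost surely to $d$ distinct limits. For large $n$ the eigenvalues therefore have distinct moduli, which rules out a non-real conjugate pair.
\end{proof}

\end{document}
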